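\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Interpolation and invariant weights]
{Abrahamse's interpolation theorem\\ and invariant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raghupathi's extension of Abrahamse's
interpolation theorem to the bounded holomorphic functions fixed by a
Fuchsian group, and of the accompanying distance formula. A separation
argument in $L^1$ reduces both results to weighted $L^2$ problems in which
the weight is invariant and bounded above and below. These problems are
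solved by dividing by an invertible outer function. The proof needs no
density theorem, no description of an annihilator and no factorization in
$H^1$, and it applies to every group of automorphisms of the disk.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
On the disk, the solvability of a bounded interpolation problem is decided
by a single Pick matrix. On a bounded planar domain $R$ whose boundary
consists of $g+1$ disjoint analytic Jordan curves, Abrahamse~\cite{Ab}
found a criterion involving a family of matrices. They are built from the
kernels $K^\lambda$ of the Hardy spaces of multiple-valued functions that
are multiplied by $\lambda_1,\ldots,\lambda_g\in\bb{T}$ on continuation
around the holes.

\begin{thm}[Abrahamse]\label{classical}
Given $z_1,\ldots,z_n\in R$ and $w_1,\ldots,w_n\in\bb{C}$, the equations
$f(z_j)=w_j$ have a solution in the closed unit ball of $H^\infty(R)$
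exactly when $[(1-w_i\cl{w_j})K^\lambda(z_i,z_j)]\geq0$ for every
$\lambda\in\bb{T}^g$.
\end{thm}

Lifting to the universal cover turns this into a statement about the
algebra $H^\infty_\Gamma$ of bounded holomorphic functions on the disk that
are fixed by the deck group $\Gamma$. Raghupathi~\cite[Theorem~6.2]{Ra}
proved that statement for all \textit{admissible} Fuchsian groups, meaning
those of convergence type for which the defect space of Forelli~\cite{Fo}
is finite dimensional. Kupin and Yuditskii~\cite{KY} had earlier obtained
the criterion in the setting of groups of Widom type; see also~\cite{Kh}.

The proof in~\cite{Ra} follows the duality method of Sarason~\cite{Sa}. It
computes the preannihilator of an ideal of $H^\infty_\Gamma$, multiplies it
into $H^1$ by an inner function, and factors the result. This produces a
character $\sigma$ and an outer function $u$ in the character automorphic
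Hardy space $H^2_\sigma$. One then needs the density theorem
\begin{equation}\label{cyclic}
\text{$H^\infty_\Gamma u$ is dense in $H^2_\sigma$},
\end{equation}
which is \cite[Theorem~3.4]{Ra} and rests on an analysis of the defect
space. Raghupathi and Wick~\cite{RW} and Davidson and Hamilton~\cite{DH}
gave efficient duality arguments for general weak$^\ast$ closed unital
subalgebras of $H^\infty$, and there is a related theorem for uniform
algebras due to Cole, Lewis and Wermer~\cite{CLW}. The kernels in these
general theorems are those of cyclic modules over the algebra, so
\eqref{cyclic} is still needed to identify them with the kernels of the
spaces $H^2_\sigma$.

The purpose of this paper is to show that all of these steps can be
omitted. Duality between $H^\infty_\Gamma$ and $L^1$ yields a weight
$\abs{u}^2$ that is only integrable. We instead regard $\abs{f}^2$, for
$f$ an interpolant in $H^2_\Gamma$, as a point of $L^1$. A separating
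functional is then a \textit{bounded} weight, and strict separation leaves
room to add a positive constant to it. Its outer function is invertible in
$H^\infty$, and we can simply divide by it.

The use of convexity to pass from weighted $L^2$ bounds to a uniform bound
is not new. Amar~\cite{Am} and Trent and Wick~\cite{TW} did this for the
Toeplitz corona problem by means of the minimax theorem, and the weights
in~\cite{TW} are bounded above and below. The closest result to our
Lemma~\ref{separation} is due to Poletsky and
Shrestha~\cite[Theorem~4.1]{PS}, who treat closed convex subsets of $H^p$
and lower semicontinuous weights, with no group present. Our contribution
is to run such an argument over the invariant measurable sets, and to
observe that it then gives the whole of Raghupathi's theorem.

\subsection{Notation}
We write $\bb{D}$ for the open unit disk and $\bb{T}$ for the circle.
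Integrals and the spaces $L^p$ are taken with respect to normalized
Lebesgue measure $m$ on $\bb{T}$, and functions in the Hardy space $H^p$
are identified with their boundary values.

Throughout, $\Gamma$ is an arbitrary group of holomorphic automorphisms of
$\bb{D}$, and $\hat\Gamma$ is the set of homomorphisms
$\sigma:\Gamma\to\bb{T}$. Each $\gamma\in\Gamma$ is a diffeomorphism of
$\bb{T}$, so composition with $\gamma$ is a bounded operator on $L^p$, and
it preserves $H^p$. Hence
\[
L^p_\sigma:=\{f\in L^p: f\circ\gamma=\sigma(\gamma)f
\text{ for all }\gamma\in\Gamma\},\qquad
H^p_\sigma:=H^p\cap L^p_\sigma
\]
are closed subspaces of $L^p$. For the trivial character we write
$L^p_\Gamma$ and $H^p_\Gamma$. The reproducing kernel of $H^2_\sigma$ is
$K^\sigma(z,w)=k^\sigma_w(z)$, so that $h(w)=\inp{h}{k^\sigma_w}$ for
$h\in H^2_\sigma$. An \textit{invariant weight} is a real function
$\rho\in L^\infty_\Gamma$ that is bounded below by a positive constant.

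Given $z_1,\ldots,z_n\in\bb{D}$, we let $\mc{I}$, $\mc{N}_\Gamma$ and
$\mc{N}_\sigma$ consist of the functions that vanish at these points and
belong to $H^\infty_\Gamma$, $H^2_\Gamma$ and $H^2_\sigma$, respectively.
Multiplication by $f$ is denoted $M_f$, and $P_{\mc{M}}$ is the orthogonal
projection of $L^2$ onto a closed subspace $\mc{M}$.

\subsection{Outline of the paper}
We prove the following two theorems. For admissible groups they are
Theorems~6.1 and~6.2 of~\cite{Ra}. The case $n=0$ of the first, in which
$\mc{I}=H^\infty_\Gamma$ and $\mc{N}_\sigma=H^2_\sigma$, is the analogue of
Nehari's theorem stated in~\cite[Theorem~1.2]{Ra}.

\begin{thm}\label{distance}
For any automorphism group $\Gamma$, any $z_1,\ldots,z_n\in\bb{D}$ with
$n\geq0$, and any $f\in L^\infty_\Gamma$,
\[
\min_{h\in\mc{I}}\norm{f+h}_\infty
=\sup_{\sigma\in\hat\Gamma}\norm{(I-P_{\mc{N}_\sigma})M_fP_{H^2_\sigma}}.
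\]
\end{thm}

\begin{thm}\label{main}
For any automorphism group $\Gamma$, any $z_1,\ldots,z_n\in\bb{D}$ and any
$w_1,\ldots,w_n\in\bb{C}$, the following are equivalent:
\begin{enumerate}
\item some $f\in H^\infty_\Gamma$ satisfies $\norm{f}_\infty\leq1$ and
$f(z_j)=w_j$ for all $j$;
\item $A_\sigma:=[(1-w_i\cl{w_j})K^\sigma(z_i,z_j)]_{i,j=1}^n\geq0$ for
every $\sigma\in\hat\Gamma$.
\end{enumerate}
\end{thm}

Section~\ref{weights} contains two lemmas on invariant weights. In
Section~\ref{proofs} each theorem is deduced directly from these lemmas.
Beyond the basic properties of $H^2$ and $H^\infty$, we use only the
Hahn--Banach theorem, the duality of $L^1$ and $L^\infty$ on a probability
space, and weak compactness in Hilbert space. Section~\ref{further}, on
which nothing else depends, gives a group for which \eqref{cyclic} fails
and treats matrix-valued data.

\section{Invariant weights}\label{weights}

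\subsection{Factorization}
The first lemma is classical; compare~\cite[Proposition~2.1]{Ra}.

\begin{lemma}\label{outer}
If $\rho$ is an invariant weight, then there exist $\sigma\in\hat\Gamma$
and $u\in H^\infty_\sigma$ such that $1/u\in H^\infty$ and
$\abs{u}^2=\rho$ a.e.\ on $\bb{T}$. In particular, $v/u\in H^2_\Gamma$ for
every $v\in H^2_\sigma$.
\end{lemma}

\begin{proof}
Since $\log\rho$ is bounded, the outer function
\[
u(z)=\exp\left(\frac12\int\frac{\zeta+z}{\zeta-z}
\log\rho(\zeta)\,dm(\zeta)\right)
\]
is invertible in $H^\infty$, and $\abs{u}^2=\rho$ a.e. Let
$\gamma\in\Gamma$. The function $(u\circ\gamma)/u$ and its reciprocal lie
in $H^\infty$, and they are unimodular on $\bb{T}$ because
$\rho\circ\gamma=\rho$. Both therefore have modulus at most $1$ in
$\bb{D}$, so $(u\circ\gamma)/u$ is a constant $\sigma(\gamma)\in\bb{T}$.
The identity
$u\circ\gamma_1\circ\gamma_2=\sigma(\gamma_1)\sigma(\gamma_2)u$ shows that
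$\sigma\in\hat\Gamma$.
\end{proof}

\subsection{Separation}
As in~\cite{Fo}, let $\mathfrak{M}_\Gamma$ be the sigma-algebra of
measurable sets $E\subseteq\bb{T}$ such that $\chi_E\circ\gamma=\chi_E$
a.e.\ for each $\gamma\in\Gamma$. A real measurable function $\phi$ is
invariant if and only if the sets $\{\phi>t\}$, $t\in\bb{Q}$, belong to
$\mathfrak{M}_\Gamma$. Thus $L^p_\Gamma$ is the $L^p$ space of the
probability space $(\bb{T},\mathfrak{M}_\Gamma,m)$. In particular the dual
of $L^1_\Gamma$ is $L^\infty_\Gamma$, with real or with complex scalars.

The next proof finds a weight by separating a set of majorants from a
point, a device familiar from Maurey's factorization theory~\cite{Ma}.

\begin{lemma}\label{separation}
Let $\mc{F}\subseteq L^2_\Gamma$ be closed and convex, and let $c\geq0$.
Suppose that for every invariant weight $\rho$ there is an $f\in\mc{F}$
with
\[
\int\abs{f}^2\rho\leq c^2\int\rho .
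\]
Then $\mc{F}$ contains a function $f$ with $\norm{f}_\infty\leq c$.
\end{lemma}

\begin{proof}
In the real space $L^1_\Gamma$ consider the set
\[
\mc{C}:=\{\phi:\phi\geq\abs{f}^2\text{ a.e.\ for some }f\in\mc{F}\}.
\]
It is nonempty, by the hypothesis with $\rho=1$, and it is convex, since
$\mc{F}$ and the function $\abs{\cdot}^2$ are convex. We claim that the
constant $c^2$ lies in its closure. If not, the Hahn--Banach theorem gives
a real $\rho\in L^\infty_\Gamma$ and $\delta>0$ such that
\[
\int\phi\rho\geq c^2\int\rho+\delta\qquad\text{for all }\phi\in\mc{C}.
\]
Let $\rho_-$ be the negative part of $\rho$. Replacing $\phi$ by
$\phi+t\rho_-\in\mc{C}$ and letting $t\to+\infty$ shows that $\rho_-=0$.
Choose $\varepsilon>0$ with $c^2\varepsilon<\delta$. Then
$\rho+\varepsilon$ is an invariant weight, and every $f\in\mc{F}$ satisfies
\[
\int\abs{f}^2(\rho+\varepsilon)\geq\int\abs{f}^2\rho
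\geq c^2\int\rho+\delta>c^2\int(\rho+\varepsilon).
\]
This contradicts the hypothesis and proves the claim.

Hence there are $f_k\in\mc{F}$ and $\phi_k\geq\abs{f_k}^2$ with
$\phi_k\to c^2$ in $L^1$. The $f_k$ are bounded in $L^2$, so we may assume
that they converge weakly to some $f$. Closed convex sets are weakly
closed, so $f\in\mc{F}$. For every measurable $E\subseteq\bb{T}$,
\[
\int_E\abs{f}^2\leq\liminf_k\int_E\abs{f_k}^2
\leq\lim_k\int_E\phi_k=c^2m(E),
\]
and therefore $\abs{f}\leq c$ a.e.
\end{proof}

\section{Abrahamse's theorem for an automorphism group}\label{proofs}

We begin with the distance formula.

\begin{proof}[Proof of Theorem~\ref{distance}]
Call the supremum $c$. If $h\in\mc{I}$, then
$hH^2_\sigma\subseteq\mc{N}_\sigma$, so replacing $f$ by $f+h$ does not
change the operator $(I-P_{\mc{N}_\sigma})M_fP_{H^2_\sigma}$. Hence
$c\leq\norm{f+h}_\infty$.

For the converse let $\mc{F}=f+\mc{N}_\Gamma$, a closed convex subset of
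$L^2_\Gamma$. Given an invariant weight $\rho$, take $\sigma$ and $u$ from
Lemma~\ref{outer} and set $v=P_{\mc{N}_\sigma}(fu)$. Then $f-v/u\in\mc{F}$
and
\[
\int\abs{f-v/u}^2\rho=\norm{(I-P_{\mc{N}_\sigma})(fu)}_2^2
\leq c^2\norm{u}_2^2=c^2\int\rho .
\]
Lemma~\ref{separation} provides $h\in\mc{N}_\Gamma$ with
$\norm{f+h}_\infty\leq c$. Since $f$ is bounded,
$h\in H^2\cap L^\infty=H^\infty$, and so $h\in\mc{I}$.
\end{proof}

The interpolation theorem does not require the distance formula.

\begin{proof}[Proof of Theorem~\ref{main}]
For $\sigma\in\hat\Gamma$ and $a\in\bb{C}^n$ we have
\[
\inp{A_\sigma a}{a}=\Big\lVert\sum_j a_jk^\sigma_{z_j}\Big\rVert_2^2
-\Big\lVert\sum_j a_j\cl{w_j}\,k^\sigma_{z_j}\Big\rVert_2^2 .
\]
It follows that $A_\sigma\geq0$ if and only if there is a contraction
$T_\sigma$ on $H^2_\sigma$ with
\begin{equation}\label{contraction}
T_\sigma k^\sigma_{z_j}=\cl{w_j}\,k^\sigma_{z_j},\qquad j=1,\ldots,n.
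\end{equation}
Indeed, if $A_\sigma\geq0$, then \eqref{contraction} gives a well-defined
contraction on the span of the $k^\sigma_{z_j}$, whether or not these are
independent, and we extend it by zero on the orthogonal complement.

If (1) holds, then $M_f$ restricts to a contraction on $H^2_\sigma$, and
the adjoint of this restriction satisfies \eqref{contraction}. This
gives~(2).

Assume (2), and let
$\mc{F}=\{f\in H^2_\Gamma:f(z_j)=w_j\text{ for all }j\}$, a closed convex
subset of $L^2_\Gamma$. Given an invariant weight $\rho$, take $\sigma$ and
$u$ from Lemma~\ref{outer} and set $v=T_\sigma^\ast u\in H^2_\sigma$. Then
\[
v(z_j)=\inp{u}{T_\sigma k^\sigma_{z_j}}=w_ju(z_j).
\]
Hence $v/u\in\mc{F}$, and
\[
\int\abs{v/u}^2\rho=\norm{v}_2^2\leq\norm{u}_2^2=\int\rho .
\]
Lemma~\ref{separation}, with $c=1$, gives~(1).
\end{proof}

Taking $\Gamma$ to be the deck group of a universal covering
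$p:\bb{D}\to R$ yields Theorem~\ref{classical}, with the Hardy spaces of
$R$ normed by harmonic measure at $p(0)$.

\section{An example and an extension}\label{further}

\subsection{Failure of density}
Heins~\cite{He} showed that there is a Riemann surface on which every
bounded holomorphic function is constant, although some nonconstant
holomorphic function $f$ has a harmonic majorant for $\abs{f}^2$. Such a
surface is covered by the disk, and its deck group satisfies
$H^\infty_\Gamma=\bb{C}\neq H^2_\Gamma$. For this group \eqref{cyclic} is
false already for $u=1$, while Theorems~\ref{distance} and~\ref{main}
remain true. So the density theorem is not implicit in the proofs above.

\subsection{Matrix-valued interpolation}
Raghupathi ends~\cite{Ra} by asking, among other things, for a
matrix-valued theorem. For finitely connected domains such a theorem is due
to Ball~\cite{Ba}, and a version in terms of cyclic subspaces is
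in~\cite{DH}. Our argument extends with the help of one further result,
the spectral factorization theorem of Wiener and Masani~\cite{WM}, in the
following form: \textit{if $\rho\in M_d(L^\infty)$ and
$\rho\geq\varepsilon I$ a.e.\ for some $\varepsilon>0$, then
$\rho=U^\ast U$ a.e.\ for some $U$ invertible in $M_d(H^\infty)$.}

For a unitary representation $\pi$ of $\Gamma$ on $\bb{C}^d$, let
$K^\pi(z,w)=k^\pi_w(z)\in M_d$ be the reproducing kernel of
$H^2_\pi:=\{h\in H^2(\bb{C}^d):h\circ\gamma=\pi(\gamma)h
\text{ for all }\gamma\in\Gamma\}$.

\begin{thm}
Let $\Gamma$ be an automorphism group, $z_1,\ldots,z_n\in\bb{D}$ and
$W_1,\ldots,W_n\in M_d$. The equations $F(z_j)=W_j$ have a solution in the
closed unit ball of $M_d(H^\infty_\Gamma)$ if and only if
\begin{equation}\label{matrixpick}
\sum_{i,j=1}^n\tr\big(X_i^\ast K^\pi(z_i,z_j)X_j(I-W_j^\ast W_i)\big)\geq0
\end{equation}
for all $X_1,\ldots,X_n\in M_d$ and all unitary representations $\pi$ of
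$\Gamma$ on $\bb{C}^d$.
\end{thm}

\begin{proof}
Let $\mc{H}_\pi$ be the Hilbert space of $M_d$-valued functions whose
columns lie in $H^2_\pi$, with $\norm{V}^2=\int\tr(V^\ast V)$. Then
$\inp{V}{k^\pi_wX}=\tr(X^\ast V(w))$ for $X\in M_d$, and the sum in
\eqref{matrixpick} equals
\[
\Big\lVert\sum_jk^\pi_{z_j}X_j\Big\rVert^2
-\Big\lVert\sum_jk^\pi_{z_j}X_jW_j^\ast\Big\rVert^2 .
\]
Thus \eqref{matrixpick} says that there is a contraction $T_\pi$ on
$\mc{H}_\pi$ with $T_\pi(k^\pi_{z_j}X)=k^\pi_{z_j}XW_j^\ast$ for all $j$
and $X$. If a solution $F$ exists, the adjoint of $V\mapsto VF$ is such a
contraction.

Conversely, suppose that the $T_\pi$ exist. Let $\mc{F}$ be the set of
$F\in M_d(H^2_\Gamma)$ with $F(z_j)=W_j$ for all $j$. Given
$\rho\in M_d(L^\infty_\Gamma)$ with $\rho\geq\varepsilon I$ for some
$\varepsilon>0$, factor $\rho=U^\ast U$ as above. For $\gamma\in\Gamma$
the function $Q=(U\circ\gamma)U^{-1}$ is unitary a.e., so both $Q$ and
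$Q^\ast=Q^{-1}$ lie in $M_d(H^\infty)$. Hence $Q$ is a constant unitary
$\pi(\gamma)$. As in Lemma~\ref{outer}, $\pi$ is multiplicative, and
$U\in\mc{H}_\pi$. The function $V=T_\pi^\ast U$ satisfies
$V(z_j)=U(z_j)W_j$. Therefore $F=U^{-1}V$ belongs to $\mc{F}$, and
\begin{equation}\label{matrixweight}
\int\tr(FF^\ast\rho)=\norm{V}^2\leq\norm{U}^2=\int\tr\rho .
\end{equation}

Let $\mc{C}$ be the nonempty convex set of Hermitian
$\Phi\in M_d(L^1_\Gamma)$ such that $\Phi\geq FF^\ast$ a.e.\ for some
$F\in\mc{F}$. If $I$ were not in its closure, there would be a Hermitian
$\rho\in M_d(L^\infty_\Gamma)$ and $\delta>0$ with
$\int\tr(\Phi\rho)\geq\int\tr\rho+\delta$ for all $\Phi\in\mc{C}$. Adding
$t\rho_-$ to $\Phi$ again forces $\rho\geq0$. For
$0<\varepsilon<\delta/d$, no $F\in\mc{F}$ could then satisfy
\eqref{matrixweight} with $\rho+\varepsilon I$ in place of $\rho$, which is
a contradiction.

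So there are $F_k\in\mc{F}$ and $\Phi_k\geq F_kF_k^\ast$ with
$\Phi_k\to I$ in $L^1$. A subsequence of the $F_k$ converges weakly in
$L^2$ to some $F\in\mc{F}$, and for measurable $E\subseteq\bb{T}$ and
$x\in\bb{C}^d$,
\[
\int_E\norm{F^\ast x}^2\leq\lim_k\int_E\inp{\Phi_kx}{x}=m(E)\norm{x}^2 .
\]
Letting $x$ range over a countable dense set gives $\norm{F}_\infty\leq1$.
\end{proof}

The other two questions raised in~\cite{Ra} concern the number of
characters that must be tested and the $C^\ast$-envelope of
$H^\infty_\Gamma/\mc{I}$. Our proof tests only the characters that arise
from invariant weights in Lemma~\ref{outer}, but it does not settle either
question.

\end{document}
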